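# Synthesis and Satisfiability for Qualitative PCTL\* in Doubly Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of controller synthesis and satisfiability for qualitative PCTL\*, the logic that nests almost-sure and positive-probability quantifiers over LTL formulas. The best known bounds were 3EXPTIME for synthesis in Markov decision processes (MDPs), 2NEXPTIME for satisfiability, and 3NEXPTIME ∩ co-3NEXPTIME for satisfiability when the path quantifiers of CTL\* are also allowed.

We prove that all these problems are 2EXPTIME-complete, also in the presence of the CTL\* quantifiers. The result covers randomized, deterministic and finite-memory strategies, in time polynomial in the MDP, and it covers countable, bounded and finite models. The proof translates a formula into a plain CTL\* formula of linear size, which speaks about a marking of the computation tree. The only probabilistic requirement left is that marks are rare, and a parity game decides whether it can be met.

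## 1 Introduction

Branching-time logics describe both what a system does and what it remains able to do. The standard such logic is CTL\*, whose satisfiability problem is 2EXPTIME-complete [16, 25]. Its probabilistic counterpart PCTL\* replaces the path quantifiers with bounds on probabilities. With arbitrary bounds, synthesis and satisfiability are undecidable already for the fragment PCTL [6, 12]. Both are decidable for *qualitative* PCTL\*, whose quantifiers are $\mathsf P^{>0}$ and $\mathsf P^{=1}$. This logic goes back to Lehmann and Shelah [22], and its exact complexity has remained open.

**Nested objectives.** For a single quantifier, LTL synthesis in MDPs is 2EXPTIME-complete [13]. Nesting appears to cost one more exponential. A subformula $\mathsf P^{>0}\varphi$ may raise a new obligation at every node of the computation tree. The automata-based algorithms [7, 8, 18] monitor an obligation with a deterministic automaton of doubly exponential size, and must record *sets* of its states. We show that this last exponential can be avoided. We do so for the larger logic of Fournier and Gimbert [18], which also has the quantifiers $\mathsf E$ and $\mathsf A$, and which we call CTL\*[P].

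**Motivating Example.** A controller moves between two vertices, *work* and *fix*. From *work* it can go to either vertex, and from *fix* it returns to *work*. Proposition $a$ holds only at *fix*. We require that maintenance always stays possible, but almost surely happens only finitely often:

$$\xi_0=\mathsf P^{=1}\big(\mathsf G\,\mathsf P^{>0}\mathsf F a\ \wedge\ \mathsf F\mathsf G\neg a\big).$$

This is a variant of an example in [5]. No deterministic strategy satisfies $\xi_0$. Neither does a finite-memory strategy, because a finite Markov chain in which $a$ is always reachable almost surely visits $a$ infinitely often. The strategy $\sigma_0$ that moves from *work* to *fix* at time $t\ge0$ with probability $2^{-t-2}$ does satisfy it. Thus an algorithm must account for behavior that remains possible while becoming rarer and rarer.

**Our approach.** We mark some nodes of the computation tree with a fresh proposition $r$, and call a path *generic* if it meets finitely many marks. By Lusin's theorem, the marks can be placed so that a formula has positive probability exactly when some generic path satisfies it. Then $\mathsf P^{>0}\varphi$ becomes $\mathsf E(\mathsf{FG}\neg r\wedge\varphi)$.

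The main observation is that a correct marking can be recognized by a short CTL\* formula, provided that marks are rare. Truth values of LTL formulas propagate backwards along a path. The only truth value that no finite stretch of the path justifies is that of an until formula whose goal never occurs. One CTL\* condition for each until subformula therefore controls the obligations raised at all nodes at once.

For finite Markov chains, the same argument works with Baire category in place of measure, and with generic paths meeting *infinitely* many marks.

**Complexity.** The translation has linear size, so its tree automaton is only doubly exponential. We combine the automaton and the MDP into a parity game that also enforces the rarity of marks. For an MDP $M$ and a formula of size $n$, the algorithm takes time $|M|^{O(1)}\cdot2^{2^{O(n)}}$.

**Related Work.** Lehmann and Shelah [22] considered three classes of models: general, bounded and finite Markov chains. Kraus and Lehmann [20] gave decision procedures for all three in nondeterministic doubly exponential time. Brázdil and Forejt [7] solved finite-memory synthesis, and Brázdil, Forejt and Kučera [8] solved synthesis for arbitrary strategies. Both algorithms are doubly exponential when path properties are given by automata, and hence triply exponential for PCTL\*. Fournier and Gimbert [18] decide satisfiability of CTL\*[P] through alternating nonzero automata. Berthon, Guha and Raskin [1] study MDPs with Boolean combinations of the four quantifiers over parity conditions, without nesting. Table 1 collects these bounds.

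| Problem | Logic | Previous upper bound | This paper |
|---|---|---|---|
| Synthesis | qualitative PCTL\* | 3EXPTIME [8] | 2EXPTIME-complete |
| Finite-memory synthesis | qualitative PCTL\* | 3EXPTIME [7] | 2EXPTIME-complete |
| Synthesis | CTL\*[P] | studied without nesting [1] | 2EXPTIME-complete |
| Satisfiability | qualitative PCTL\* | 2NEXPTIME [20] | 2EXPTIME-complete |
| Satisfiability | CTL\*[P] | 3NEXPTIME ∩ co-3NEXPTIME [18] | 2EXPTIME-complete |

*Table 1. Complexity of qualitative branching-time problems.*

Several of our tools come from earlier work. Determinization is avoided in LTL model checking of a *given* Markov chain by treating temporal operators one at a time [13], or by using backward-deterministic automata [14]. Closed subtrees witness positive measure in [4, 5]. Our game adapts the *jumping game* of Bojańczyk, Gimbert and Kelmendi [5]. It tests almost-sure winning in the style of [10], and uses rounds of increasing length as in [2]. The finite case relies on the agreement of measure and category [24]; topological path quantifiers were related to CTL\* in [3].

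**Contribution.** We give (a) two linear-size translations of CTL\*[P] into CTL\*, one for arbitrary and one for finite Markov chains; (b) a 2EXPTIME synthesis algorithm for four classes of strategies; (c) a 2EXPTIME satisfiability algorithm for the three classes of models; and (d) matching lower bounds, which hold for qualitative PCTL\*.

**Organization.** Section 2 fixes notation and states the known results that we use. Section 3 presents the translations. Section 4 gives the algorithms and the main result, Theorem 4.9, and Section 5 concludes. The appendix contains a normalization of MDPs and the hardness proof.

## 2 Background

### 2.1 Markov Chains and Decision Processes

A *Markov chain* has a countable set of states, an initial state, transition probabilities $P(u,w)$, and a labeling of states by sets of propositions. It is *bounded* if its positive transition probabilities have a positive infimum. A *path* is an infinite sequence $\pi=\pi_0\pi_1\dots$ with $P(\pi_i,\pi_{i+1})>0$ for all $i$, and $\pi^i$ is its suffix from position $i$. We write $\Pr_u$ for the usual measure on paths from $u$.

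A *tree* is a Markov chain whose graph is a tree rooted at the initial state. Every chain unfolds into a tree. For a node $u$, the *cylinder* $[u]$ is the set of paths from the root that visit $u$. Cylinders have positive probability, and they generate a Polish topology on paths from the root.

An *MDP* $M$ is a finite labeled graph without dead ends, with an initial vertex $v_0$. Each vertex is either *controlled* or *random*. A random vertex has a rational distribution that is positive on all its successors.

A *strategy* $\sigma$ maps each history ending in a controlled vertex to a distribution on the successors of that vertex. It is *deterministic* if all these distributions are Dirac. It is *finite-memory* if they are output by a finite deterministic automaton that reads the history. The histories of positive probability form a tree $M^\sigma$. For finite-memory $\sigma$, this tree is the unfolding of a finite chain.

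### 2.2 The Logic

State formulas $\xi$ and path formulas $\varphi$ of CTL\*[P] are given by

$$\xi::=a\mid\neg\xi\mid\xi\vee\xi\mid\mathsf E\varphi\mid\mathsf P^{>0}\varphi,\qquad \varphi::=\xi\mid\neg\varphi\mid\varphi\vee\varphi\mid\mathsf X\varphi\mid\varphi\,\mathsf U\,\varphi .$$

A state $u$ satisfies $\mathsf E\varphi$ if some path from $u$ satisfies $\varphi$, and $\mathsf P^{>0}\varphi$ if $\Pr_u(\varphi)>0$. The other operators, and the abbreviations $\mathsf F$ and $\mathsf G$, have their usual meaning. We set $\mathsf A\varphi=\neg\mathsf E\neg\varphi$ and $\mathsf P^{=1}\varphi=\neg\mathsf P^{>0}\neg\varphi$.

A chain satisfies a state formula if its initial state does, and unfolding preserves truth. Path formulas define Borel sets. Omitting $\mathsf P^{>0}$ gives CTL\*, and omitting $\mathsf E$ gives qualitative PCTL\*. The *size* of a formula is its number of distinct subformulas.

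### 2.3 Known Results

A sequence of natural numbers satisfies the *parity condition* if the largest number occurring infinitely often is even.

**Fact 2.1 ([21, 23]).** For a CTL\* formula of size $n$, one can build in time $2^{2^{O(n)}}$ a nondeterministic parity tree automaton with $2^{O(n)}$ colors that accepts exactly its models among the ordered trees with one or two children per node.

**Fact 2.2 ([16, 17]).** CTL\* satisfiability is in 2EXPTIME, and every satisfiable CTL\* formula has a finite model.

**Fact 2.3 ([9]).** In a parity game with $N$ vertices and $d$ priorities, the winning regions, and positional strategies winning on them, can be computed in time $N^{O(1)}2^{O(d^2)}$.

**Fact 2.4 ([11]).** In a finite MDP with a parity objective, some memoryless deterministic strategy is optimal among all strategies.

**Fact 2.5 ([24]).** In a finite Markov chain, an $\omega$-regular set of paths from a state has positive probability iff it is not meager.

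**Fact 2.6 ([19, Theorems 17.12 and 8.38]).** Let $f$ be a Borel map between Polish spaces.

1. (Lusin) For every Borel probability measure on the domain and every $\varepsilon>0$, there is a closed set of measure at least $1-\varepsilon$ to which $f$ restricts continuously.
2. There is a countable intersection of dense open sets to which $f$ restricts continuously.

## 3 Eliminating the Probabilistic Quantifier

Fix a state formula $\xi$ and two fresh propositions $r$ and $s$. A *marking* adds these propositions to the labels of some nodes, which we call $r$-nodes and $s$-nodes. Section 3.1 contains the argument common to both translations. Sections 3.2 and 3.3 apply it to arbitrary and to finite chains.

### 3.1 Generic Paths

Let $\lambda$ be either $\mathsf{XG}\neg r$ or $\mathsf{GF}r$. A path is *generic* if it satisfies $\mathsf F\lambda$. In both cases, this does not depend on any finite prefix of the path.

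**Definition 3.1.** For a formula $\varphi$, obtain $\varphi^\lambda$ by replacing, from the inside out, each subformula $\mathsf P^{>0}\psi$ with $\mathsf E(\mathsf F\lambda\wedge\psi)$. Let

$$\Theta_\lambda=\bigwedge_{\varphi\mathsf U\psi}\mathsf{AG}\Big(\big(\lambda\wedge\mathsf G\neg\psi^\lambda\big)\rightarrow\mathsf F\,\mathsf A\big(\lambda\rightarrow\mathsf G\neg\psi^\lambda\big)\Big),$$

where the conjunction ranges over the until subformulas of $\xi$.

Both $\xi^\lambda$ and $\Theta_\lambda$ are CTL\* formulas of size $O(|\xi|)$. The second says that if a generic path avoids a goal forever, then it reaches a node from which all paths satisfying $\lambda$ avoid that goal. We now show that this is a continuity property.

Fix a marked tree and a path $\pi$ from its root. A *$j$-variant* of $\pi$ is a path $\pi'\in[\pi_j]$ with $\pi'^{\,j}\models\lambda$. Both choices of $\lambda$ have the following property:

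> (L) If $\pi^j\models\lambda$ and $j'\ge j$, then $\pi^{j'}\models\lambda$, and every $j'$-variant of $\pi$ is a $j$-variant.

**Definition 3.2.** An index $j\ge i$ *settles* $(\varphi,i)$ on $\pi$ if $\pi^j\models\lambda$ and every $j$-variant of $\pi$ agrees with $\pi$ on the truth of $\varphi$ at position $i$. The formula $\varphi$ is *continuous* if, for every generic path from the root and every $i$, some index settles $(\varphi,i)$.

By (L), if an index settles a pair, then so does every larger index. Hence finitely many pairs that can each be settled can be settled together.

**Lemma 3.3.** In every marked tree:

1. If $\Theta_\lambda$ holds, then $\varphi^\lambda$ is continuous for every subformula $\varphi$ of $\xi$.
2. If $\mathsf F\psi^\lambda$ is continuous for every subformula $\varphi\,\mathsf U\,\psi$ of $\xi$, then $\Theta_\lambda$ holds.

*Proof.* (1) We use induction on the subformula. Fix a generic $\pi$ and a position $i$. A state formula is settled by any $j\ge i$ with $\pi^j\models\lambda$. Boolean connectives and $\mathsf X$ reduce to at most two pairs covered by the induction hypothesis. Consider $\varphi\,\mathsf U\,\psi$.

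Suppose that $\psi^\lambda$ holds on $\pi$ at some position $h\ge i$. Choose $j$ that settles $\varphi^\lambda$ and $\psi^\lambda$ at all positions $i,\dots,h$. On any path where $\psi^\lambda$ holds at $h$, these truth values determine that of $\varphi^\lambda\mathsf U\psi^\lambda$ at $i$. So $j$ settles the until formula.

Otherwise $\pi^i\models\mathsf G\neg\psi^\lambda$. Since $\pi$ is generic, $\Theta_\lambda$ and (L) give $h\ge i$ such that

$$\pi^h\models\lambda\qquad\text{and}\qquad\pi_h\models\mathsf A(\lambda\rightarrow\mathsf G\neg\psi^\lambda).$$

Choose $j\ge h$ that settles $\psi^\lambda$ at positions $i,\dots,h$. A $j$-variant violates $\psi^\lambda$ at these positions. By (L) it is also an $h$-variant, so it violates $\psi^\lambda$ from $h$ on. Thus the until formula is false at $i$ on every $j$-variant, as it is on $\pi$.

(2) Let $\pi^i\models\lambda\wedge\mathsf G\neg\psi^\lambda$, and let $j$ settle $(\mathsf F\psi^\lambda,i)$. Any path from $\pi_j$ that satisfies $\lambda$ is a suffix of a $j$-variant. That variant satisfies $\mathsf G\neg\psi^\lambda$ at $i$, and hence at $j$. So $\pi_j\models\mathsf A(\lambda\rightarrow\mathsf G\neg\psi^\lambda)$. ∎

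Call a marking *adequate* if almost all paths are generic, and $\Pr_u(\lambda)>0$ for every node $u$.

**Lemma 3.4.** Consider a tree with an adequate marking. Suppose that $\Theta_\lambda$ holds, or that all subformulas of $\xi$ are continuous. Then every subformula $\varphi$ of $\xi$ is equivalent to $\varphi^\lambda$ throughout the tree.

*Proof.* We use induction, and only the case $\mathsf P^{>0}\varphi$ needs an argument. By the induction hypothesis, $\varphi$ is equivalent to $\varphi^\lambda$. It is therefore continuous, by assumption or by Lemma 3.3(1).

If $\Pr_u(\varphi)>0$, then some generic path from $u$ satisfies $\varphi$, because almost all paths from $u$ are generic. Conversely, let $\pi$ be generic, with $\pi_i=u$ and $\pi^i\models\varphi$. Let $j$ settle $(\varphi,i)$. All $j$-variants of $\pi$ satisfy $\varphi$ at $i$. They have positive probability, because $\Pr_{\pi_j}(\lambda)>0$. Hence $\Pr_u(\varphi)>0$. ∎

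To construct markings we use a single map. Let $\Phi$ consist of the subformulas of $\xi$ and of the formulas $\mathsf F\psi$ for all subformulas $\varphi\,\mathsf U\,\psi$. The *truth map* $f$ sends a path from the root to the element of $\{0,1\}^{\Phi\times\mathbb N}$ that lists the truth values of these formulas at all positions. It is a Borel map.

### 3.2 Arbitrary Markov Chains

In this section $\lambda=\mathsf{XG}\neg r$, so a path is generic iff it meets finitely many $r$-nodes.

**Definition 3.5.** A marking is *sparse* if almost all paths are generic and $\Pr_u(\lambda)>0$ for every $s$-node $u$. It is *$\varepsilon$-sparse* if $\Pr_u(\lambda)\ge1-\varepsilon$ for every $s$-node $u$. Let

$$\Xi=s\ \wedge\ \mathsf{AG}(r\rightarrow s)\ \wedge\ \mathsf{AG}\,\mathsf E\big((\mathsf X\neg r)\,\mathsf U\,s\big),\qquad \xi^\sharp=\xi^\lambda\wedge\Theta_\lambda\wedge\Xi .$$

**Theorem 3.6.** For every tree $T$, the following are equivalent:

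1. $T\models\xi$;
2. for every $\varepsilon\in(0,1)$, some $\varepsilon$-sparse marking of $T$ satisfies $\xi^\sharp$;
3. some sparse marking of $T$ satisfies $\xi^\sharp$.

**Example 3.7 (Running example).** In the tree of $\sigma_0$, mark every node with $s$ and every *fix* node with $r$. This marking is $\frac12$-sparse. Exactly one path from each node satisfies $\lambda$, so $\Theta_\lambda$ holds, and $\xi_0^\sharp$ is easily checked.

The conjunct $\Theta_\lambda$ cannot be dropped. Take the binary tree with fair transitions, with $a$ at the root and at all left children. Mark all nodes with $s$ and none with $r$. The marking is sparse and $\mathsf E(\mathsf F\lambda\wedge\mathsf Ga)$ holds, but $\mathsf P^{>0}\mathsf Ga$ fails. The leftmost path violates $\Theta_\lambda$.

*Proof of Theorem 3.6.* (2)⇒(3). By $\Xi$, the root and all $r$-nodes are $s$-nodes. So the probability of meeting at least $m$ many $r$-nodes after the root is at most $\varepsilon^m$.

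(3)⇒(1). By $\Xi$, every node $u$ can reach an $s$-node without entering an $r$-node after $u$. Hence $\Pr_u(\lambda)>0$, and the marking is adequate. Lemma 3.4 applies.

(1)⇒(2). For each node $w$, Lusin's theorem gives a closed set $K_w\subseteq[w]$, of conditional probability at least $1-\varepsilon$, on which $f$ is continuous. Remove from $K_w$ all cylinders in which it has measure zero. The set stays closed and keeps its measure, and now every cylinder that meets $K_w$ meets it in positive measure.

The *block* of $w$ consists of the nodes at or below $w$ that lie on a path of $K_w$. An *exit* of the block is a node outside it whose parent is inside it. Take the block of the root, then the blocks of its exits, and so on. These blocks partition $T$. Mark all their exits with $r$.

Let $u$ lie in one of these blocks, that of $w$. Since $K_w$ is closed, the paths from $u$ that satisfy $\lambda$ are exactly the suffixes from $u$ of the paths in $K_w\cap[u]$. Therefore $\Pr_u(\lambda)>0$, and $\Pr_w(\lambda)\ge1-\varepsilon$.

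Mark $u$ with $s$ iff $\Pr_u(\lambda)\ge1-\varepsilon$. The marking is $\varepsilon$-sparse, and the root and all $r$-nodes are $s$-nodes. As in the first implication, almost all paths are generic, so the marking is adequate. By Lévy's zero-one law, from any node $u$ there is a path $\pi\models\lambda$ along which $\Pr_{\pi_j}(\lambda)$ tends to $1$. This path meets an $s$-node. Thus $\Xi$ holds.

Every formula of $\Phi$ is continuous. Indeed, a generic path $\pi$ eventually stays in the block of some node $w$, so $\pi\in K_w$. For all large $j$, its $j$-variants are exactly the paths of $K_w\cap[\pi_j]$. Since $f$ is continuous on $K_w$, each pair $(\varphi,i)$ with $\varphi\in\Phi$ is settled by some $j$.

By Lemma 3.4, every subformula $\varphi$ of $\xi$ is equivalent to $\varphi^\lambda$. In particular $\xi^\lambda$ holds. Moreover, $\mathsf F\psi^\lambda$ is continuous for every subformula $\varphi\,\mathsf U\,\psi$, so $\Theta_\lambda$ holds by Lemma 3.3(2). ∎

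### 3.3 Finite Markov Chains

In this section $\lambda=\mathsf{GF}r$, and we let

$$\xi^\flat=\xi^\lambda\wedge\Theta_\lambda\wedge\mathsf{AG}\,\mathsf{EF}\,r .$$

No probabilistic side condition is needed.

**Theorem 3.8.**

1. A finite marked Markov chain that satisfies $\xi^\flat$ also satisfies $\xi$.
2. If a finite Markov chain satisfies $\xi$, then some marking of its unfolding satisfies $\xi^\flat$.

*Proof.* (1) In a finite chain, $\mathsf{AG}\,\mathsf{EF}\,r$ implies that $\mathsf{GF}r$ holds almost surely from every reachable state. The marking of the unfolding is therefore adequate, and Lemma 3.4 applies.

(2) By Fact 2.6(2), there are dense open sets $O_1,O_2,\dots$ such that $f$ is continuous on their intersection. Let $R_0$ contain only the root. To form $R_{m+1}$, take for each $w\in R_m$ the minimal strict descendants $u$ of $w$ with $[u]\subseteq O_{m+1}$. By induction, each $R_m$ is an antichain, and the union of its cylinders is dense and open.

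Mark all nodes of all $R_m$ with $r$. A path is generic iff it meets every $R_m$. So the set $Y$ of generic paths is comeager, and $f$ is continuous on $Y$. It follows that $\mathsf{AG}\,\mathsf{EF}\,r$ holds and that every formula of $\Phi$ is continuous.

Let $u$ be a node and $\varphi\in\Phi$. Let $L\subseteq[u]$ be the set of paths whose suffix from $u$ satisfies $\varphi$. If $L$ meets $Y$, then by continuity it contains $Y\cap[u']$ for some node $u'$, so it is not meager. If $L$ is not meager, then it meets $Y$.

The paths of the finite chain that satisfy $\varphi$ form an $\omega$-regular set, since the state subformulas of $\varphi$ depend only on the current state. By Fact 2.5, we conclude that $\Pr_u(\varphi)>0$ iff $u\models\mathsf E(\mathsf F\lambda\wedge\varphi)$.

By induction, each subformula $\varphi$ of $\xi$ is equivalent to $\varphi^\lambda$. So $\xi^\lambda$ holds, and Lemma 3.3(2) gives $\Theta_\lambda$. ∎

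## 4 Synthesis and Satisfiability

**Definition 4.1 (Problem statement).** Given an MDP $M$ and a formula $\xi$, the *synthesis problem* asks whether $M^\sigma\models\xi$ for some strategy $\sigma$ in a prescribed class. We consider arbitrary, deterministic, finite-memory, and finite-memory deterministic strategies. The *satisfiability problem* asks whether $\xi$ has a model in a prescribed class. We consider countable, bounded, and finite Markov chains.

Section 4.1 treats the first two classes of strategies, and Section 4.2 the other two. In both we assume that every vertex has at most two successors, which Appendix A.1 shows to be no restriction. Section 4.3 treats satisfiability, and Section 4.4 derives the complexity bounds.

### 4.1 Synthesis with Unbounded Memory

#### 4.1.1 Algorithm

Here $\lambda=\mathsf{XG}\neg r$. Let $\mathcal A$ be the automaton of Fact 2.1 for $\xi^\sharp$, with initial state $q_0$ and colors $0,\dots,d$.

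**Building the product.** A *position* is a triple $x=(v,q,\mu)$, where $v$ is a vertex, $q$ is a state of $\mathcal A$, and $\mu\subseteq\{r,s\}$ is a set of marks. Its color $c(x)$ is the color of $q$. It is *initial* if $v=v_0$ and $q=q_0$.

A *move* at $x$ is a set $D$ of one or two positions with distinct vertices, such that:

- if $v$ is random, these vertices are all the successors of $v$;
- if $v$ is controlled, they are successors of $v$, and $|D|=1$ when we ask for a deterministic strategy;
- their states, listed in a fixed order of the vertices, form a transition of $\mathcal A$ from $q$ on the label of $v$ extended by $\mu$.

A *run* is a tree in which each node $w$ carries a position $x(w)$. The root carries an initial position, and the children of $w$ carry the elements of a move at $x(w)$, one each. Transition probabilities are those of $M$ at random vertices, and are arbitrary positive numbers summing to one at controlled vertices. A run is *accepting* if the colors on every path satisfy the parity condition.

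Thus an accepting run is a marked tree $M^\sigma$ that satisfies $\xi^\sharp$, together with an accepting run of $\mathcal A$ on it. By Theorem 3.6, we must look for an accepting run with a sparse marking.

A *core* of a move $D$ is $D$ itself if the current vertex is random, and any singleton subset of $D$ if it is controlled. The controller can make the probability of leaving the core as small as it likes.

**Building the game $\mathcal G$.** The players are Eve and Adam, and priorities are on edges. There are two kinds of vertices. A *plain* vertex is a position. A *tracking* vertex is a triple $(x,m,p)$, where $x$ is a position, $m$ is a color, and $p$ is either $\bot$ or an even color with $c(x)\le p$.

- At a plain vertex $x$ without the mark $s$, Eve chooses a move $D$. Adam chooses $y\in D$, and the play goes to the plain vertex $y$. The priority is $c(x)+2$.
- From a plain vertex $x$ with the mark $s$, the play goes to $(x,c(x),\bot)$ with priority $0$. We say that a *phase* starts.
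- At $(x,m,p)$, Eve chooses a move $D$, a core $C\subseteq D$ in which no position has the mark $r$, and a *preferred* element $y^*\in C$. She also chooses $p'$, equal to $\bot$ or to an even color. She must take $p'=p$ if $p\ne\bot$, and if $p'\neq\bot$ then all colors in $C$ must be at most $p'$. Adam then has two options.
  - He *continues* with some $y\in C$, and the play goes to $(y,\max(m,c(y)),p')$. The priority is $2$ if $y\ne y^*$ or $c(x)=p$, and $1$ otherwise.
  - He *exits* with some $y\in D$, and the play goes to the plain vertex $y$. This ends the phase, and the priority is $m+2$.

Eve loses if she has no legal choice. She wins an infinite play if its priorities satisfy the parity condition. The algorithm builds $\mathcal G$ and solves it.

**Theorem 4.2.** Eve wins $\mathcal G$ from some initial position iff some strategy of the prescribed class satisfies $\xi$. In that case, such a strategy is computable.

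Intuitively, during a phase Eve claims that she can satisfy the parity condition almost surely while avoiding $r$. Exits represent the rare remaining behavior. They let Adam test the parity condition on all paths, including those of probability zero.

**Example 4.3 (Running example, cont.).** The strategy $\sigma_0$ has the shape of a strategy built from phases. At *work*, the move contains both successors and the core contains only *work*. The edge to *fix* stays in the tree and keeps $\mathsf P^{>0}\mathsf Fa$ true. Taking it is an exit, and these exits receive summable probabilities.

#### 4.1.2 Correctness Proof

The component $m$ is the largest color seen in the current phase, and priorities of continuing edges are at most $2$. This gives the following property:

> (W) If an infinite play has no infinite phase, then Eve wins it iff the colors of its positions satisfy the parity condition.

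**Lemma 4.4.** If Eve wins from an initial position, then there is a computable accepting run with a sparse marking.

*Proof.* Let $\tau$ be a positional strategy that wins from all of Eve's winning vertices. Define a finite Markov chain $\mathcal C$ on the winning tracking vertices. It follows the continuing edges allowed by $\tau$, with the probabilities of $M$ at random vertices and with probability one at controlled vertices.

Call $(x,m,p)$ a *target* if $c(x)=p$. Eve wins the play in which Adam always continues with the preferred element. Hence a target is reachable from every state of $\mathcal C$. As $\mathcal C$ is finite, the probability of avoiding targets for $t$ steps decays exponentially in $t$, uniformly in the starting state.

Divide time into consecutive intervals of lengths $L,2L,3L,\dots$ Choose $L$ so that the resulting bounds on the probability of missing the targets in each interval sum to at most $1/4$. For a state $z$, let $K_z$ be the set of paths of $\mathcal C$ from $z$ that visit a target in every interval. It has three properties.

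- It is closed and has probability at least $3/4$.
- It has positive conditional probability given any prefix of one of its paths. Indeed, one can follow that path to the end of the current interval, and all later intervals then succeed with probability at least $3/4$.
- The colors on each of its paths satisfy the parity condition. After the first target, $p$ is a fixed even number that bounds all colors and recurs as a color.

We build the run from the root down. Each path of the run will follow a play consistent with $\tau$, and the children of a node are given by the move that $\tau$ chooses. It remains to specify Adam's option within phases, and the probabilities.

Consider a phase that started in $z$. Adam continues with a child if it is in the core and the extended history of the phase is a prefix of a path in $K_z$. Otherwise he exits with that child. This test is decidable: no completed interval has been missed, and the current one has been met or can still be met.

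At a controlled vertex with two children, use probabilities $1/2$ outside phases. At step $t\ge0$ of a phase, give probability $2^{-t-3}$ to the child outside the core.

The run is accepting. For a path without an infinite phase, this follows from (W). An infinite phase follows a path of $K_z$, because $K_z$ is closed, and so it satisfies the parity condition too. In particular, the marked tree satisfies $\Xi$.

Finally, let $u$ be a node in a phase that started in $z$. Since $\prod_{t\ge0}(1-2^{-t-3})\ge3/4$, the probability from $u$ that the phase never ends is at least

$$\tfrac34\cdot\Pr\nolimits_{\mathcal C}\big(K_z\mid\text{the history of the phase up to }u\big)>0 .$$

If the phase never ends, no $r$-node occurs after $u$. Every $s$-node starts a phase or lies within one, so $\Pr_u(\lambda)>0$ at every $s$-node.

The root and all $r$-nodes are entered as plain vertices, and they are $s$-nodes by $\Xi$. So they start phases, and for them the bound above is at least $9/16$. Hence almost all paths meet finitely many $r$-nodes. ∎

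**Lemma 4.5.** There is $\varepsilon\in(0,1)$, depending only on $M$ and $\mathcal A$, such that Eve wins from an initial position whenever some accepting run has an $\varepsilon$-sparse marking.

*Proof.* Let $Z$ be a set of pairs $(x,m)$ of a position and a color. We define a finite MDP $\mathcal N_Z$, written with actions. Its states are all such pairs, together with a losing sink.

An action at $(x,m)$ is a move $D$ at $x$ with a core $C$, subject to

$$(y,\max(m,c(y)))\in Z\qquad\text{for all }y\in D .$$

The action draws $y\in C$, according to $M$ if the vertex of $x$ is random. It leads to the sink if $y$ has the mark $r$, and to $(y,\max(m,c(y)))$ otherwise. A state without actions also leads to the sink. The objective is to avoid the sink and to satisfy the parity condition on the colors of the positions.

There are finitely many sets $Z$, and hence finitely many optimal values. Choose $\varepsilon\in(0,1)$ such that every value that is at least $1-\varepsilon$ equals $1$.

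Let $\rho$ be an accepting $\varepsilon$-sparse run, and let $u$ be an $s$-node of $\rho$. For a descendant $w$, let $m(u,w)$ be the largest color on the path from $u$ to $w$, endpoints included. Put

$$Z_u=\{(x(w),m(u,w)) : w\text{ is a strict descendant of }u\}.$$

The subtree at $u$ defines a randomized strategy in $\mathcal N_{Z_u}$ from $(x(u),c(x(u)))$. It plays the moves of $\rho$, and at controlled vertices it draws the core with the probabilities of $\rho$. All paths of $\rho$ satisfy the parity condition, so this strategy wins with probability $\Pr_u(\lambda)\ge1-\varepsilon$.

By the choice of $\varepsilon$ and Fact 2.4, some memoryless deterministic strategy $\theta_u$ wins from that state almost surely. In the reachable part of the chain induced by $\theta_u$, the sink does not occur, and every bottom strongly connected component (BSCC) has an even largest color. Call a state *top* if it lies in a BSCC and has the largest color of that BSCC.

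We now describe Eve's strategy. Whenever the play is at a plain vertex $x$, she holds a node $u$ of $\rho$ with $x(u)=x$. Initially this is the root. If $u$ is not an $s$-node, she plays the move of $\rho$ at $u$, and then holds the child chosen by Adam.

If $u$ is an $s$-node, a phase starts. At $(x,m,p)$ she plays the move and core prescribed by $\theta_u$ at $(x,m)$. If $(x,m)$ lies in a BSCC, she lets $p'$ be its largest color, and otherwise she lets $p'=\bot$. She prefers the first step of a shortest nonempty path to a top state. These choices are legal.

If Adam exits from $(x,m,p)$ with $y$, then $(y,\max(m,c(y)))\in Z_u$. Eve then holds a strict descendant $w$ of $u$ that realizes this pair.

Suppose that a play has an infinite phase. If Adam deviates from the preferred element infinitely often, Eve wins. Otherwise the play visits top states infinitely often. Then $c(x)=p$ infinitely often, and she wins as well.

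Suppose that a play has no infinite phase. The nodes held by Eve descend strictly along one path of $\rho$. Between two consecutive held nodes, endpoints included, the largest color on this path equals the largest color on the corresponding part of the play. The path satisfies the parity condition, so the colors of the play do too. Eve wins by (W). ∎

*Proof of Theorem 4.2.* If Eve wins, Lemma 4.4 gives a computable strategy $\sigma$ of the prescribed class and a sparse marking of $M^\sigma$ that satisfies $\xi^\sharp$. By Theorem 3.6, $M^\sigma\models\xi$.

Conversely, let $M^\sigma\models\xi$, and take $\varepsilon$ from Lemma 4.5. Theorem 3.6 gives an $\varepsilon$-sparse marking of $M^\sigma$ that satisfies $\xi^\sharp$, and hence an accepting run with that marking. So Eve wins. ∎

The game does not mention the probabilities of $M$. Consequently, *the answer depends only on the labeled graph of $M$ and on which vertices are random.*

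### 4.2 Finite-Memory Synthesis

Define positions and moves as above, using the automaton for $\xi^\flat$. Let $\mathcal G_0$ be the game on positions in which Eve chooses a move and Adam chooses one of its elements. Eve wins a play if its colors satisfy the parity condition.

**Theorem 4.6.** Eve wins $\mathcal G_0$ from some initial position iff some finite-memory strategy of the prescribed class satisfies $\xi$.

*Proof.* Let $\sigma$ be finite-memory, with $M^\sigma\models\xi$. By Theorem 3.8(2), some marking of $M^\sigma$ satisfies $\xi^\flat$. Eve wins by following an accepting run on this marked tree.

Conversely, take a positional winning strategy of Eve. It defines a finite marked chain on positions, in which controlled vertices use the uniform distribution on the chosen move. This chain satisfies $\xi^\flat$, and hence $\xi$ by Theorem 3.8(1). Its unfolding is $M^\sigma$ for a strategy $\sigma$ whose memory is the current position. ∎

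### 4.3 Satisfiability

By Theorem 3.8 and Fact 2.2, $\xi$ has a finite model iff the CTL\* formula $\xi^\flat$ is satisfiable. Indeed, a finite model of $\xi^\flat$ becomes a Markov chain once we put uniform probabilities on its edges.

For countable and bounded models, we first bound the branching degree. We use the witness directions of Emerson and Sistla [17], with one extra direction that preserves sparseness.

**Lemma 4.7.** Let $e$ be the number of subformulas of $\xi^\sharp$ of the form $\mathsf E\psi$. If $\xi$ has a model, then it has a tree model in which every node has exactly $e+2$ children. If $\xi$ has a bounded model, then all nodes of this tree can be given the same rational distribution on their children.

*Proof.* Unfold the model into a tree $T$, and take a $\frac12$-sparse marking that satisfies $\xi^\sharp$. Let $\mathsf E\psi_1,\dots,\mathsf E\psi_e$ be the subformulas in question, and put $g(w)=\Pr_w(\mathsf Fr)$.

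We build a marked tree $T'$. Each of its nodes is a copy of a node $u$ of $T$, with the same label, and carries a path from $u$. The root copies the root of $T$ and carries any path.

Consider a copy of $u$ that carries the path $\pi^{(0)}$. For $1\le i\le e$, choose a path $\pi^{(i)}$ from $u$, which satisfies $\psi_i$ if $u\models\mathsf E\psi_i$. For $0\le i\le e$, let $u_i$ be the second node of $\pi^{(i)}$. Child $i$ is a copy of $u_i$ and carries the remainder of $\pi^{(i)}$.

Choose a rational $\beta>0$ with $(e+1)\beta<\min_iP(u,u_i)$, and give each of these children probability $\beta$. If $T$ is bounded, one $\beta$ serves all nodes. Subtracting $\beta$ from $P(u,\cdot)$ at $u_i$, once for each $i$, leaves a nonnegative measure of mass $1-(e+1)\beta>0$. Choose a child $u_{e+1}$ of $u$ at which $g$ is at most its average under this measure. The last child is a copy of $u_{e+1}$. It carries any path and receives the remaining probability. Then

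$$\beta\sum_{i=0}^{e}g(u_i)+\big(1-(e+1)\beta\big)\,g(u_{e+1})\ \le\ \sum_wP(u,w)\,g(w)=\Pr\nolimits_u(\mathsf{XF}r).$$

By induction on $t$, the probability in $T'$ of reaching $r$ within $t$ steps from a copy of $w$ is at most $g(w)$. Using the inequality once more, the probability of $\mathsf{XF}r$ at a copy of $u$ is at most $\Pr_u(\mathsf{XF}r)$. So $T'$ is $\frac12$-sparse.

Every path of $T'$ is a copy of a path of $T$. Each $\pi^{(i)}$ has a copy in $T'$, obtained by taking child $i$ and then always child $0$. By induction, copies satisfy the same subformulas of $\xi^\sharp$ as their originals. Hence $T'\models\xi^\sharp$, and $T'\models\xi$ by Theorem 3.6. ∎

We now reduce satisfiability to synthesis. Let $H$ be the graph with one vertex for each set $\alpha$ of propositions of $\xi$, labeled $\alpha$. It has $e+2$ further controlled vertices, labeled by a fresh proposition $b$. Edges go in both directions between every $\alpha$ and every $b$-vertex. Thus the play alternates between choosing a child and choosing its label.

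We use the formula $\xi^b$ of Appendix A.1, which ignores $b$-vertices, and we try each $\alpha$ as the initial vertex.

**Countable models.** Make all vertices controlled, and allow arbitrary strategies. A tree from Lemma 4.7 yields a strategy that satisfies $\xi^b$. Conversely, contracting the $b$-nodes in the tree of such a strategy gives a model of $\xi$, by Lemma A.1.

**Bounded models.** Make the vertices $\alpha$ random with the uniform distribution, and allow deterministic strategies. A strategy that satisfies $\xi^b$ gives a model whose transition probabilities are all $1/(e+2)$. Conversely, if $\xi$ has a bounded model, Lemma 4.7 gives a deterministic strategy satisfying $\xi^b$ for *some* positive rational distribution at the vertices $\alpha$. The answer to the synthesis problem does not depend on this distribution, so a strategy also exists for the uniform one.

### 4.4 Complexity

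Let $n=|\xi|$. The formulas $\xi^\sharp$, $\xi^\flat$ and $\xi^b$ have size $O(n)$. By Fact 2.1, the games $\mathcal G$ and $\mathcal G_0$ have size $|M|^{O(1)}2^{2^{O(n)}}$ and $2^{O(n)}$ priorities. By Fact 2.3, they can be solved in time $|M|^{O(1)}2^{2^{O(n)}}$. The graph $H$ has size $2^{O(n)}$, so satisfiability takes doubly exponential time as well.

For synthesis, 2EXPTIME-hardness is known from the LTL case [13]. Appendix A.2 gives one reduction that covers all variants of both problems.

**Lemma 4.8.** All problems of Definition 4.1 are 2EXPTIME-hard for qualitative PCTL\*.

Together with Theorems 4.2 and 4.6 and Section 4.3, this proves our main result.

**Theorem 4.9.** The following hold both for CTL\*[P] and for qualitative PCTL\*.

- Synthesis in MDPs is 2EXPTIME-complete for arbitrary, deterministic, finite-memory, and finite-memory deterministic strategies. It is decidable in time $|M|^{O(1)}\cdot2^{2^{O(|\xi|)}}$, and a witnessing strategy is computable when one exists.
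- Satisfiability is 2EXPTIME-complete over countable, bounded, and finite Markov chains.

## 5 Conclusion

Adding qualitative probability quantifiers to CTL\* does not increase the complexity of satisfiability or of synthesis. One marking of the computation tree witnesses all probabilistic subformulas at all nodes, and a CTL\* formula of linear size checks that it does so. Finite-memory synthesis and finite satisfiability reduce directly to their CTL\* counterparts, so existing CTL\* procedures apply to them.

Our construction gives computable strategies, but we have not minimized their memory. It would be interesting to know whether the one-counter strategies of [8] suffice in the presence of $\mathsf E$ and $\mathsf A$. Another question is whether the translation extends, with linear size, to path properties given by alternating automata.

## A Appendix: Omitted Proofs

### A.1 Auxiliary Vertices

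Let $b$ be a fresh proposition. Obtain $\xi^b$ from $\xi$ by applying the following replacements from the inside out:

$$\mathsf X\varphi\ \mapsto\ \mathsf X\big(b\,\mathsf U\,(\neg b\wedge\varphi)\big),\qquad \varphi\,\mathsf U\,\psi\ \mapsto\ (b\vee\varphi)\,\mathsf U\,(\neg b\wedge\psi).$$

Let $T$ be a tree whose root is not labeled $b$, and in which the number of consecutive $b$-nodes on a path is bounded. Its *contraction* keeps the nodes not labeled $b$. It connects two of them when the path between them passes only through $b$-nodes, and gives this edge the probability of that path.

**Lemma A.1.** $T\models\xi^b$ iff the contraction of $T$ satisfies $\xi$.

*Proof.* From any retained node, deleting the $b$-nodes is a measure-preserving bijection between paths of $T$ and paths of the contraction. The two replacements express next and until on the retained positions. Induction on subformulas shows that truth is preserved at all retained nodes and positions. ∎

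Now let a vertex $v$ of an MDP have more than two successors. Replace its outgoing edges with a binary tree rooted at $v$, whose leaves are these successors. The new inner vertices are labeled $\{b\}$, and are controlled or random as $v$ is. If $v$ is random, use the conditional probabilities that reproduce its distribution.

Every distribution on the leaves arises from choices in this binary tree, and each leaf determines the path to it. Strategies therefore translate in both directions, preserving determinism and finite memory. Under this translation, the old computation tree is the contraction of the new one. By Lemma A.1, the synthesis problem is preserved when $\xi$ is replaced with $\xi^b$. The new MDP has polynomial size, and its graph does not depend on the original probabilities.

### A.2 Hardness

*Proof of Lemma 4.8.* We reduce from realizability for LTL on finite traces, which is 2EXPTIME-complete [15]. An instance is a formula $\varphi$ over variables $z_1,\dots,z_m$, each owned by the system or by the environment. In each round the owners set the variables in this order. The system wins if, after some round, the finite trace satisfies $\varphi$.

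This is a reachability game on a finite automaton. So if $\varphi$ is unrealizable, the environment has a finite-memory deterministic strategy under which no finite trace satisfies $\varphi$.

Define an MDP $M$ with vertices *start* (initial), *end*, *stop*, and $(i,0),(i,1)$ for $1\le i\le m$. Each vertex is labeled by its own name. The edges are

$$\mathit{start}\to(1,\cdot),\quad(i,\cdot)\to(i+1,\cdot),\quad(m,\cdot)\to\mathit{end},\quad\mathit{end}\to\mathit{start},\quad\mathit{end}\to\mathit{stop},\quad\mathit{stop}\to\mathit{stop}.$$

A vertex whose successors set $z_i$ is controlled if the environment owns $z_i$. All other vertices are random, with uniform distributions.

Translate $\varphi$ into an LTL formula $\hat\varphi$, evaluated at *start* positions, by

$$z_i\mapsto\mathsf X^i(i,1),\qquad\mathsf X\psi\mapsto\mathsf X^{m+2}(\mathit{start}\wedge\hat\psi),\qquad\psi_1\mathsf U\psi_2\mapsto(\mathit{start}\to\hat\psi_1)\,\mathsf U\,(\mathit{start}\wedge\hat\psi_2).$$

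A path that reaches *stop* satisfies $\hat\varphi$ iff its finite trace satisfies $\varphi$. Call a path *bad* if it satisfies $\mathsf F\,\mathit{stop}\wedge\hat\varphi$, and put

$$\eta=\mathsf P^{=1}\neg(\mathsf F\,\mathit{stop}\wedge\hat\varphi).$$

A bad path has a finite prefix all of whose continuations are bad. Hence $M^\sigma\models\eta$ iff $M^\sigma$ has no bad path.

If $\varphi$ is unrealizable, the environment's finite-memory deterministic strategy satisfies $\eta$. Conversely, suppose that some strategy $\sigma$ satisfies $\eta$. The environment can follow $M^\sigma$, always choosing a successor of positive probability. Since *stop* is possible after each round, no resulting finite trace satisfies $\varphi$. This proves hardness for all four classes of strategies.

For satisfiability, let $\chi$ state that exactly one vertex name holds, together with

$$\bigwedge_v\Big(v\to\mathsf P^{=1}\mathsf X\bigvee_{v\to w}w\Big)\ \wedge\bigwedge_{v\text{ random},\ v\to w}\big(v\to\mathsf P^{>0}\mathsf Xw\big).$$

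Consider the formula $\mathit{start}\wedge\eta\wedge\mathsf P^{=1}\mathsf G\chi$, which has polynomial length. If $\varphi$ is unrealizable, the finite chain induced by the environment's strategy is a model. This model is also bounded and countable.

Conversely, in any model every reachable state satisfies $\chi$. So paths of the model project to paths of $M$, and every move of a random vertex is available. No path is bad. The environment wins by tracking a state of the model and following its transitions, so $\varphi$ is unrealizable.

Since 2EXPTIME is closed under complement, the lemma follows. ∎
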